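\documentclass[a4paper, leqno, 11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, mathrsfs}

\title{Height inequalities for the real points of Fano manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\PSH}{PSH}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\vol}{vol}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\pE}{\mathcal{E}}
\newcommand{\pD}{\mathcal{D}}
\newcommand{\pR}{\mathcal{R}}
\newcommand{\pM}{\mathcal{M}}
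\newcommand{\pX}{\mathscr{X}}
\newcommand{\aL}{\mathscr{L}}
\newcommand{\hh}{\widehat{h}}
\newcommand{\Lie}{\mathrm{Lie}}

\begin{document}
\setcounter{tocdepth}{1}

\begin{abstract}
Berman proposed an analogue of the height inequalities for arithmetic Fano varieties in which the volume is taken over the real points, and proved it for the projective line. We prove it for projective spaces of every dimension, with the optimal constant and all cases of equality. We also prove it for every K-polystable Fano manifold, with a constant depending on the variety. In that case extremal metrics exist, and they solve a Monge-Amp\`ere equation carried by the real locus. For K-semistable manifolds the inequality is obtained up to a logarithmic term.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The height of a polarized arithmetic variety depends on a hermitian metric, and rescaling the metric makes it as large as one wishes. On a Fano variety there is a natural way to fix the scale, because a metric on the anticanonical bundle is the same thing as a volume form on the complex points. Andreasson and Berman \cite{AB1} showed that the height is bounded above on the semi-positive metrics of total volume one exactly when the variety is K-semistable. They conjectured that the largest value is reached by projective space with its Fubini-Study metric, and proved this in several cases \cite{AB1}, \cite{AB2}.

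For the distribution of rational points, a different volume matters. A metric on the anticanonical bundle also defines a measure on the real points, whose mass is the archimedean factor of Peyre's constant \cite{Peyre}. Berman \cite{Berman} compared the height inequalities with the Manin-Peyre conjecture, and with a bound for the smallest rational point proposed by Elsenhans and Jahnel. This led him to suggest height inequalities in which the real volume replaces the complex one. He established such an inequality for the projective line. As far as we know, no case of dimension greater than one has been treated.

The difficulty is that the real measure is singular on the complex manifold. The convexity theorems behind the complex inequality concern integrals of holomorphic forms of top degree, and do not apply to it. Moreover, on projective space the inequality is invariant under a non-compact group, so no loss in the exponent can be afforded.

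In this article we treat arbitrary dimensions. Let $\pX$ be an integral flat projective scheme over $\ZZ$, whose generic fiber $X$ is a smooth, geometrically connected Fano variety of dimension $n$, with $X(\RR)\neq\emptyset$. Let $\aL$ be a relatively ample model of $-K_X$. We write semi-positive metrics on $-K_X$ as $\|\cdot\|_u^2=\|\cdot\|_0^2e^{-u}$, with $\|\cdot\|_0$ smooth and positively curved. They are always assumed to have finite energy and to be invariant under complex conjugation. To such a metric we attach its normalized height and its real measure,
\[
\hh_u=\frac{h_{(\aL,\|\cdot\|_u)}(\pX)}{(n+1)(-K_X)^n},\qquad
\mu_u=\|\partial_{x_1}\wedge\dots\wedge\partial_{x_n}\|_u\,dx_1\cdots dx_n .
\]
The quantity
\[
\pR(u)=\hh_u+\log\mu_u(X(\RR))
\]
is unchanged by rescaling, and the problem is to bound it from above. We denote by $J$ Aubin's functional and by $\MA$ the normalized Monge-Amp\`ere operator (\S\ref{subsec:energy}). Our first result is the following.

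\begin{theorem}\label{thm:fano}
i. If $X_\CC$ is K-polystable, then $\pR$ is bounded above and attains its supremum. Every maximizer $u$ is H\"older continuous and satisfies
\begin{equation}\label{eq:KE}
\MA(u)=\frac{\mu_u}{\mu_u(X(\RR))}\quad\text{as measures on }X(\CC).
\end{equation}

ii. If $X_\CC$ is K-semistable, there is a constant $C$ such that $\pR(u)\leq C\log(2+J(u))$ for all $u$.
\end{theorem}

Equation \eqref{eq:KE} is a real counterpart of the K\"ahler-Einstein equation. The theorem rests on a comparison of real and complex integrals, which needs no stability assumption.

\begin{theorem}\label{thm:comparison}
Let $X$ be a smooth, geometrically connected projective variety over $\RR$ with real points, and let $\omega$ be a K\"ahler form in the class of an ample line bundle on $X$. Let $\mu$ and $dV$ be probability measures with smooth positive densities on $X(\RR)$ and $X(\CC)$. There is a constant $C$ such that, for every $\omega$-psh function $u$ of finite energy,
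\[
\log\int_{X(\RR)}e^{-u/2}d\mu\leq\frac12\log\int_{X(\CC)}e^{-u}dV+C\log(2+J(u)).
\]
\end{theorem}

The logarithmic term cannot be omitted (Remark \ref{rem:log}). For projective space we solve the problem completely. Put
\[
\kappa_i=\int_0^1\frac{1-p^i}{1-p^2}\,dp,
\]
so that $\kappa_1=\log 2$, $\kappa_2=1$ and $\kappa_{i+2}=\kappa_i+1/(i+1)$. Recall that the \emph{Lie norm} on $\CC^{n+1}$ is given by
\[
|z|_{\Lie}^2=|z|^2+\sqrt{|z|^4-|z_0^2+\dots+z_n^2|^2}.
\]

\begin{theorem}\label{thm:Pn}
Let $\pX=\PP^n_\ZZ$, with its anticanonical bundle $\aL=\mathcal{O}(n+1)$. Then
\[
\hh_u+\log\mu_u(\PP^n(\RR))\leq\sum_{i=1}^n\kappa_i+\log\frac{\pi^{(n+1)/2}}{\Gamma(\frac{n+1}{2})}.
\]
Equality holds if and only if the metric is induced by a norm $z\mapsto|Az|_{\Lie}$, with $A\in\mathrm{GL}_{n+1}(\RR)$.
\end{theorem}

For $n=1$ the constant is $\log 2\pi$. This is the case covered by \cite{Berman}, and it amounts to the Lebedev-Milin inequality on the circle. For $n=2$ the constant is $1+\log4\pi$.

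For a single real analytic function, resolution of singularities shows that the real integrability threshold is at least the complex one. Theorem \ref{thm:comparison} is a uniform version of this classical fact. We prove it by combining Demailly's approximation theorem \cite{Demailly} with a lemma that places a large zero-free polydisc around some point of any given real set. The lemma is an elementary relative of the analytic parametrizations of Yomdin \cite{Yomdin} and Binyamini-Novikov \cite{BN}. For Theorem \ref{thm:Pn}, we express the height as a transfinite diameter, following Berman-Boucksom \cite{BB}. We estimate it on random interpolation grids of the triangular type used by Radon \cite{Radon}, which we move by Knothe's map \cite{Knothe}. Our use of Jensen's inequality for divided differences comes from the proof by Blanchet-Calvez-Carrillo \cite{BCC} of the one-dimensional logarithmic Hardy-Littlewood-Sobolev inequality.

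The results have a diophantine consequence. For a continuous semi-positive metric, Zhang's inequality \cite{Zhang} says that $\hh_u$ is at least the infimum of the logarithmic heights of the algebraic points. Hence, on a K-polystable Fano manifold, the exponential height $H_u$ satisfies
\[
\inf_{x\in X(\overline{\QQ})}H_u(x)\leq\frac{C}{\mu_u(X(\RR))},
\]
with $C$ independent of the metric, and explicit for $\PP^n_\ZZ$. Two questions are not settled here. We do not show that the bound in Theorem \ref{thm:fano} \emph{i} can be chosen to depend only on the dimension. Nor do we remove the logarithm in \emph{ii} when $X_\CC$ is not K-polystable.

The article is organized as follows. Section \ref{sec:prelim} collects the results of pluripotential theory that we use. Section \ref{sec:sublevel} compares real and complex sublevel sets and proves Theorem \ref{thm:comparison}. Theorem \ref{thm:fano} is proved in section \ref{sec:heights}, and Theorem \ref{thm:Pn} in section \ref{sec:Pn}.

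\section{Pluripotential theory}\label{sec:prelim}
In this section and the next, $X$, $\omega$, $\mu$ and $dV$ are as in Theorem \ref{thm:comparison}, and $n=\dim X$. Thus $\omega$ is the first Chern form of a smooth metric $\|\cdot\|_0$ on an ample line bundle $L$. The letter $C$ denotes constants that depend only on these data and may change from line to line.

\subsection{The energy}\label{subsec:energy}
Let $\PSH(\omega)$ be the set of $\omega$-psh functions on $X(\CC)$. Put $\omega_u=\omega+dd^cu$ and $V=\int\omega^n$. For bounded $u\in\PSH(\omega)$ one defines
\[
\MA(u)=\frac{\omega_u^n}{V},\qquad \pE(u)=\frac{1}{(n+1)V}\sum_{j=0}^n\int u\,\omega_u^j\wedge\omega^{n-j},\qquad J(u)=\int u\MA(0)-\pE(u).
\]
The functional $\pE$ extends to $\PSH(\omega)$ by monotonicity. We write $\pE^1$ for the set where it is finite. Both $\MA$ and $J\geq0$ extend to $\pE^1$.

\begin{proposition}\label{prop:basic}
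i. The functional $\pE$ is increasing, upper semi-continuous for the $L^1$ topology, and continuous along decreasing sequences. If $u\leq v$ in $\pE^1$ and $\pE(u)=\pE(v)$, then $u=v$.

ii. Every $\omega$-psh function is a decreasing limit of smooth functions $u_j$ with $\omega_{u_j}>0$.

iii. The $\omega$-psh functions with $\sup u=0$ form a compact subset of $L^1(dV)$. In particular they satisfy $-\pE(u)\leq J(u)+C$.

iv. Let $u\in\pE^1$ and let $f$ be continuous. Denote by $P(u+tf)$ the largest $\omega$-psh function below $u+tf$. Then $t\mapsto\pE(P(u+tf))$ has derivative $\int f\MA(u)$ at $t=0$.

v. If $u\in\pE^1$ and $\MA(u)=f\mu$ with $f\in L^2(\mu)$, then $u$ is H\"older continuous.
\end{proposition}
\begin{proof}
For \emph{i}--\emph{iii} see \cite{GZ}, and for \emph{iv} see \cite{BB}, \cite[\S4]{BBGZ}. Since $X(\RR)$ is totally real of maximal dimension, Vu's theorem \cite{Vu} gives a H\"older continuous solution of the equation in \emph{v}. Solutions in $\pE^1$ are unique up to a constant \cite{GZ}.
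\end{proof}

\subsection{Two estimates}
The first estimate is the Moser-Trudinger inequality of Berman-Berndtsson \cite{BBer}. It extends from smooth functions to $\pE^1$ by Proposition \ref{prop:basic}.

\begin{proposition}\label{prop:MT}
For every $q>0$ there is a constant $C_q$ such that every $u\in\pE^1$ with $\sup u=0$ satisfies
\[
\log\int e^{-qu}dV\leq C_q(1+J(u)).
\]
\end{proposition}

The second is the consequence of the Ohsawa-Takegoshi theorem on which Demailly's approximation is based \cite{Demailly}, \cite{GZ}.

\begin{proposition}\label{prop:OT}
There are constants $k_0$ and $C$ with the following property. Let $u\in\PSH(\omega)$ and $k\geq1$. Let $(s_j)$ be an orthonormal basis of the space of sections of $L_\CC^{\otimes(k+k_0)}$ for which the squared norm $\int\|s\|_0^2e^{-ku}dV$ is finite. Then $e^{ku}\leq C\sum_j\|s_j\|_0^2$ on $X(\CC)$.
\end{proposition}

\section{Real and complex sublevel sets}\label{sec:sublevel}
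We show that if a psh function is small on a real set of measure $m$, then it is almost as small on a complex set of volume almost $m^2$. We write $\Delta_\rho=\{z\in\CC:|z|<\rho\}$ and $I=[-1,1]$. The Lebesgue measure of a Borel set $S\subset\RR^n$ is denoted by $|S|$.

\subsection{Averages}
Let $A_r\varphi(x)$ be the mean of a function $\varphi$ over the polydisc $x+\Delta_r^n$.

\begin{lemma}\label{lem:average}
Let $\varphi\leq0$ be psh on $\Delta_4^n$, and let $0<r\leq1$. Then $\varphi$ is integrable on $I^n$, and
\[
\int_{I^n}(A_r\varphi-\varphi)\,dx\leq Cr\int_{\Delta_4^n}|\varphi|.
\]
\end{lemma}
\begin{proof}
Suppose first that $n=1$, and let $\nu$ be the Riesz measure of $\varphi$. By Jensen's formula,
\[
0\leq A_r\varphi(x)-\varphi(x)\leq\int\log^+\frac{r}{|z-x|}\,d\nu(z).
\]
The integral of the kernel over $x\in\RR$ is at most $2r$, and $\nu(\overline{\Delta}_2)\leq C\int_{\Delta_4}|\varphi|$. This gives the inequality. Taking $r=1$, we also get $\int_I|\varphi|\leq C\int_{\Delta_4}|\varphi|$.

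In general, apply this last bound in one variable at a time. It shows that the integral of $|\varphi|$ over any product of copies of $I$ and $\Delta_4$ is at most $C\int_{\Delta_4^n}|\varphi|$. Now let $\varphi_j$ be obtained by averaging $\varphi$ over discs of radius $r$ in the first $j$ variables. Then $\varphi\leq\varphi_{j-1}\leq0$, and $\varphi_{j-1}$ is subharmonic in $z_j$. The case $n=1$ in the variable $z_j$ gives $\int_{I^n}(\varphi_j-\varphi_{j-1})\leq Cr\int_{\Delta_4^n}|\varphi|$. It remains to sum over $j$.
\end{proof}

\subsection{Zero-free boxes}
\begin{definition}
A \emph{box} centered at $x\in I^n$ is a holomorphic map $\gamma:\Delta_1^n\to x+\Delta_1^n$, with $\gamma(0)=x$, of the form
\[
\gamma_i(\zeta)=\rho_i\zeta_i+b_i(\zeta_1,\dots,\zeta_{i-1}),
\]
where the $\rho_i$ are positive constants. Its \emph{size} is $|\gamma|=\rho_1\cdots\rho_n$.
\end{definition}
A box is injective and has constant Jacobian. Hence $\gamma(\Delta_\theta^n)$ has volume $\pi^n\theta^{2n}|\gamma|^2$ for $\theta\leq1$.

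\begin{lemma}\label{lem:box}
There is a constant $C$, depending only on $n$, with the following property. Let $k\geq2$, let $P\in\CC[z_1,\dots,z_n]$ be non-zero of degree at most $k$, and let $S\subset I^n$ be a Borel set with $|S|\geq e^{-k}$. Then there is a box $\gamma$, centered at a point of $S$, such that $P\circ\gamma$ has no zeros and $|\gamma|\geq k^{-C}|S|$.
\end{lemma}
\begin{proof}
We argue by induction on $n$, the case $n=0$ being trivial. Write $z=(z',z_n)$. Replace $P$ by the product of the distinct irreducible factors of $(z_n-2)(z_n-3)P$. The resultant $Q(z')$ of $P$ and $\partial P/\partial z_n$ is then non-zero, of degree at most $2(k+2)^2$. Where $Q\neq0$, the polynomial $P(z',\cdot)$ has constant degree and simple roots.

The slices $S_{x'}\subset I$ of measure less than $2^{-n}|S|$ account for at most half of $|S|$. The measures of the other slices fall into $O(k)$ dyadic ranges. So there is a number $\ell\in[2^{-n}e^{-k},2]$ such that
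\[
S'=\{x':|S_{x'}|\geq\ell\}\quad\text{satisfies}\quad|S'|\geq k^{-C}|S|/\ell .
\]
Apply the induction hypothesis to $Q$ and $S'$, with a fixed power of $k$ in place of $k$. We obtain a box $\gamma'$, centered at some $x'\in S'$, such that $Q\circ\gamma'$ has no zeros and $|\gamma'|\geq k^{-C}|S|/\ell$.

The roots of $P(\gamma'(\zeta'),\cdot)$ are holomorphic functions $r_j$ on $\Delta_1^{n-1}$, and no two of them agree at any point. Two of them are the constants $2$ and $3$, so the others omit these values. By Montel's theorem there is an absolute constant $\theta_0>0$ such that, on $\Delta_{\theta_0}^{n-1}$,
\begin{equation}\label{eq:montel}
|r_j-r_j(0)|\leq\tfrac14\ \text{ if }|r_j(0)|\leq5,\qquad |r_j|>2\ \text{ if }|r_j(0)|>5 .
\end{equation}
There are at most $k+2$ roots. Hence we can choose $x_n\in S_{x'}$ with
\[
\delta_j:=|x_n-r_j(0)|\geq\delta:=\frac{\ell}{4(k+2)}\quad\text{for all }j.
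\]
Number the roots so that $\delta_1$ is the smallest distance. Then $\delta_1\leq|x_n-2|\leq3$, so $|r_1(0)|\leq4$.

Let $j\neq1$ satisfy $|r_j(0)|\leq5$, and put $h_j=r_1-r_j$. On $\Delta_{\theta_0}^{n-1}$ we have $0<|h_j|\leq12$, and $|h_j(0)|\leq2\delta_j\leq12$. Apply Harnack's inequality to $\log(|h_j|/12)$ on discs through the origin. On the polydisc of radius $\theta_0/(2k)$ it gives
\[
|h_j|\leq12(\delta_j/6)^{1-1/k}\leq C\delta_j,
\]
because $\log(1/\delta)=O(k)$. By the Schwarz lemma there is a radius $\theta\leq\theta_0$, with $\theta\geq1/(Ck)$, such that $|h_j-h_j(0)|\leq\delta_j/4$ on $\Delta_\theta^{n-1}$. This also holds for $h_1=0$. Define
\[
\gamma(\zeta)=\Big(\gamma'(\theta\zeta'),\ x_n+r_1(\theta\zeta')-r_1(0)+\frac{\delta}{2}\zeta_n\Big).
\]
By \eqref{eq:montel} this is a box centered at $(x',x_n)\in S$, and it avoids the roots with $|r_j(0)|>5$. For the other roots,
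\[
|\gamma_n(\zeta)-r_j(\theta\zeta')|\geq\delta_j-|h_j(\theta\zeta')-h_j(0)|-\delta/2>0 .
\]
Finally, $|\gamma|=\theta^{n-1}|\gamma'|\delta/2\geq k^{-C}|S|$.
\end{proof}

\subsection{The comparison theorem}\label{subsec:comparison}
We first fix charts. Each $x_0\in X(\RR)$ has an affine neighborhood $U$, defined over $\RR$, on which $L$ is trivial. A general real linear projection gives a finite morphism $U\to\mathbb{A}^n$ that is \'etale at $x_0$. After an affine change of coordinates, it identifies a neighborhood of $x_0$ with a neighborhood of $\overline{\Delta}_4^n$, sending $x_0$ to $0$ and matching the real points. Finitely many of the resulting cubes $I^n$ cover $X(\RR)$. In each chart we write $\|s\|_0^2=|s|^2e^{-\varphi_0}$ for sections of $L$, and we scale the trivialization so that $\varphi_0\leq0$.

A non-zero section $s$ of $L_\CC^{\otimes k}$ defines a regular function on $U_\CC$. Its norm down to $\mathbb{A}^n_\CC$ is a non-zero polynomial, which vanishes at every zero of $s$ in the chart. This polynomial has degree $O(k)$. Indeed, the section ring of $L$ is finitely generated, and each generator, being integral over $\CC[z]$, grows at most polynomially in $|z|$.

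\begin{proposition}\label{prop:sublevel}
Let $u\in\PSH(\omega)$ with $\sup u=0$. Let $t\geq0$, and suppose that $m=\mu\{u<-t\}$ is positive. Then the volume with respect to $dV$ satisfies
\[
\vol\{u\leq-t+C\}\geq m^2\,\big(2+t+\log(1/m)\big)^{-C}.
\]
\end{proposition}
\begin{proof}
Put $k=\lceil2+t+\log(1/m)\rceil$. In one of the charts, the set $\{u<-t\}\cap I^n$ has Lebesgue measure at least $m/C$. The function $\varphi=\varphi_0+u\leq0$ is psh on $\Delta_4^n$, and its $L^1$ norm is bounded by Proposition \ref{prop:basic} \emph{iii}. Take for $r$ a small fixed multiple of $m$. By Lemma \ref{lem:average} and Chebyshev's inequality, the set
\[
S=\{x\in I^n:A_r\varphi(x)\leq-t+1\}
\]
has measure at least $m/C$.

Let $(s_j)$ be the basis of Proposition \ref{prop:OT}. It has $O(k^n)$ elements. In the chart we have $\int|s_j|^2e^{-k\varphi}\leq C$, and hence $|s_j|\leq C$ on $\Delta_2^n$. For $x\in S$, the sub-mean value inequality and the concavity of the logarithm give
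\begin{equation}\label{eq:center}
\log|s_j(x)|^2\leq kA_r\varphi(x)+\log A_r(|s_j|^2e^{-k\varphi})(x)\leq-kt+Ck,
\end{equation}
since $\log(1/r)=O(k)$.

The product of the norms of the $s_j$ is a polynomial of degree $O(k^{n+1})$. Apply Lemma \ref{lem:box} to it and to $S$, with a fixed power of $k$ in place of $k$. We get a box $\gamma$ centered in $S$, with $|\gamma|\geq k^{-C}m$, on which no $s_j$ vanishes. The functions $\log|s_j\circ\gamma|^2$ are pluriharmonic and bounded above by $C$. By Harnack's inequality and \eqref{eq:center}, on $\gamma(\Delta_{1/k}^n)$ we have
\[
\log|s_j|^2\leq-(1-2/k)kt+Ck\leq-kt+(C+2)k,
\]
because $t\leq k$. Proposition \ref{prop:OT} now shows that $u\leq-t+C$ on $\gamma(\Delta_{1/k}^n)$. This set has volume at least $k^{-C}m^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:comparison}]
We may assume $\sup u=0$. Put $m(t)=\mu\{u<-t\}$ and $Z_q=\int e^{-qu}dV\geq1$. We claim that for $q\in\{1,2,3\}$ and $t\geq0$,
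\begin{equation}\label{eq:tail}
m(t)\leq(2+t)^{C}e^{-qt/2}Z_q^{1/2}.
\end{equation}
This is clear if $m(t)\leq e^{-qt/2}$. Otherwise $\log(1/m(t))\leq qt/2$, and the claim follows from Proposition \ref{prop:sublevel} and Chebyshev's inequality. Now
\[
\int e^{-u/2}d\mu=1+\frac12\int_0^\infty e^{t/2}m(t)\,dt .
\]
Let $t_0=\log Z_2$. We use \eqref{eq:tail} with $q=1$ for $t\leq t_0$, and with $q=2$ for $t\geq t_0$. In the second range the integrand is at most $(2+t)^Ce^{(t_0-t)/2}$. Therefore
\[
\int e^{-u/2}d\mu\leq(2+t_0)^CZ_1^{1/2}.
\]
Proposition \ref{prop:MT} gives $t_0\leq C(1+J(u))$, and the theorem follows.
\end{proof}

\begin{lemma}\label{lem:continuity}
For $B>0$, let $\pE^1_B=\{u\in\pE^1:\sup u=0,\ J(u)\leq B\}$. The functions $e^{-u/2}$, for $u\in\pE^1_B$, are bounded in $L^2(\mu)$. The map $u\mapsto\int e^{-u/2}d\mu$ is continuous on $\pE^1_B$ for the $L^1(dV)$ topology.
\end{lemma}
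\begin{proof}
The bound follows from \eqref{eq:tail} with $q=3$ and Proposition \ref{prop:MT}. Suppose $u_j\to u$ in $L^1(dV)$. In each chart, $A_r(\varphi_0+u_j)\to A_r(\varphi_0+u)$ uniformly on $I^n$, for fixed $r$. Letting $r\to0$ in Lemma \ref{lem:average}, we see that $u_j\to u$ in $L^1(\mu)$. The $L^2$ bound makes the functions $e^{-u_j/2}$ uniformly integrable, so their integrals converge.
\end{proof}

\begin{remark}\label{rem:log}
On $-K_{\PP^1}$ consider the weight $\max(-R,\log|z|^2,2\log|z|^2-R)$. As $R\to\infty$, both integrals in Theorem \ref{thm:comparison} grow linearly in $R$, and $J=O(R)$. So the error term in that theorem has the right order.
\end{remark}

\section{Heights and real volumes of Fano manifolds}\label{sec:heights}
\subsection{}
We return to the setting of the introduction, with $L=-K_X$. We take for $\mu$ and $dV$ the measures induced by $\|\cdot\|_0$ on $X(\RR)$ and $X(\CC)$, normalized to have mass one. For continuous metrics one has
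\begin{equation}\label{eq:height}
\hh_u=\hh_0+\tfrac12\pE(u).
\end{equation}
Following Berman-Freixas \cite{BF}, we use \eqref{eq:height} to define the height of any metric of finite energy. The result does not depend on the reference metric. Since $\mu_u=e^{-u/2}\mu_0$, we have
\[
\pR(u)=\pR(0)+\frac12\pE(u)+\log\int e^{-u/2}d\mu .
\]
This functional is continuous along decreasing sequences in $\pE^1$. The approximations in Proposition \ref{prop:basic} \emph{ii} can be made invariant under conjugation by averaging. Hence the supremum of $\pR$ can be computed on smooth, positively curved metrics.

The Ding functional is $\pD(u)=-\pE(u)-\log\int e^{-u}dV$. In terms of it, Theorem \ref{thm:comparison} reads
\begin{equation}\label{eq:RD}
\pR(u)\leq-\tfrac12\pD(u)+C\log(2+J(u)).
\end{equation}
From now on, $C$ may also depend on the model.

\begin{proposition}\label{prop:EL}
Every maximizer of $\pR$ satisfies \eqref{eq:KE} and is H\"older continuous.
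\end{proposition}
\begin{proof}
Let $u$ be a maximizer, and let $f$ be continuous and invariant under conjugation. Since $P(u+tf)\leq u+tf$, the function
\[
t\mapsto\pR(0)+\frac12\pE(P(u+tf))+\log\int e^{-(u+tf)/2}d\mu
\]
is at most $\pR(P(u+tf))\leq\pR(u)$. It equals $\pR(u)$ at $t=0$, so its derivative vanishes there. By Proposition \ref{prop:basic} \emph{iv}, the two sides of \eqref{eq:KE} give $f$ the same integral. Both measures are invariant under conjugation, so they are equal. The regularity follows from Lemma \ref{lem:continuity} and Proposition \ref{prop:basic} \emph{v}.
\end{proof}

\subsection{Real automorphisms}
Assume that $X_\CC$ is K-polystable. Let $G$ be the identity component of its automorphism group, and let $\pM$ be the set of K\"ahler-Einstein forms in $c_1(X)$. Write $J(\omega',\omega'')$ for Aubin's functional of $\omega''$ with reference form $\omega'$. We need the following known facts.
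\begin{itemize}
\item The set $\pM$ is not empty \cite{CDS}, \cite{Tian}. It is a single orbit $G/H$, with $G$ reductive and $H$ a maximal compact subgroup \cite{BM}. With Mabuchi's metric it is a complete, simply connected manifold of non-positive curvature, and its geodesics are geodesics of the space of K\"ahler metrics \cite{Mabuchi}.
\item For fixed $\omega''$, the function $\omega'\mapsto J(\omega',\omega'')$ is convex along these geodesics. It is the functional $I-J$ with reference form $\omega''$, whose convexity is shown in \cite{Chen}.
\item The Ding functional is $G$-invariant. By the theorem of Darvas-Rubinstein \cite{DR}, there is $\varepsilon>0$ such that every smooth $u$ with $\omega_u>0$ satisfies
\begin{equation}\label{eq:DR}
\pD(u)\geq\varepsilon\inf_{\omega'\in\pM}J(\omega',\omega_u)-C .
\end{equation}
\end{itemize}
Complex conjugation induces an isometric involution $\omega'\mapsto\overline{\omega}{}'$ of $\pM$. It fixes the midpoint of $\omega'$ and $\overline{\omega}{}'$. We may therefore choose the invariant reference metric so that $\omega\in\pM$. We take for $H$ the stabilizer of $\omega$.

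\begin{lemma}\label{lem:gauge}
Let $u$ be smooth and invariant under conjugation, with $\omega_u>0$. There is a function $v$ of the same kind such that $\pR(v)=\pR(u)$ and $\pD(v)\geq\varepsilon J(v)-C$.
\end{lemma}
\begin{proof}
Choose $\omega'\in\pM$ realizing the infimum in \eqref{eq:DR} up to $1$. We have $J(\overline{\omega}{}',\omega_u)=J(\omega',\omega_u)$. By convexity we can pass to the midpoint, and so assume that $\omega'$ is fixed by conjugation. By the Cartan decomposition, $\omega'=\exp(\xi)^*\omega$ for a unique $\xi\in\sqrt{-1}\,\Lie(H)$. Uniqueness forces $\xi$ to be real. Thus $g=\exp(-\xi)$ is an automorphism of $X_\RR$.

Let $\|\cdot\|_v$ be the pull-back of $\|\cdot\|_u$ under the natural lift of $g$ to $-K_X$. This operation preserves both the complex volume and the real volume. It also preserves $\pD$, and therefore $\pE$. Hence $\pR(v)=\pR(u)$. Finally $J(v)=J(\omega,g^*\omega_u)=J(\omega',\omega_u)$, and \eqref{eq:DR} gives the inequality.
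\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fano}]
If $X_\CC$ is K-semistable, then $\pD$ is bounded below \cite{Li}. So \emph{ii} follows from \eqref{eq:RD}.

Suppose $X_\CC$ is K-polystable. Take smooth $u_j$ with $\pR(u_j)\to\sup\pR$, and replace them by the functions $v_j$ of Lemma \ref{lem:gauge}, normalized by $\sup v_j=0$. By \eqref{eq:RD},
\[
\pR(v_j)\leq-\frac{\varepsilon}{2}J(v_j)+C\log(2+J(v_j)).
\]
Hence $\sup\pR$ is finite and $J(v_j)$ is bounded. By Proposition \ref{prop:basic}, a subsequence converges in $L^1(dV)$ to an invariant function $v\in\pE^1$ with $\pE(v)\geq\limsup\pE(v_j)$. Lemma \ref{lem:continuity} then shows that $v$ is a maximizer. Proposition \ref{prop:EL} gives the remaining assertions.
\end{proof}

\section{The sharp inequality on projective space}\label{sec:Pn}
We now take $\pX=\PP^n_\ZZ$, and we let $\|\cdot\|_0$ be induced by the euclidean norm of $\CC^{n+1}$. In affine coordinates $\mu_0=(1+|x|^2)^{-(n+1)/2}dx$. Its mass is $\pi^{(n+1)/2}/\Gamma(\frac{n+1}2)$, and $\mu$ is the rotation invariant probability measure on $\PP^n(\RR)$.

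\subsection{Transfinite diameter}
Put $N_k=\binom{n+k}{n}$. For a continuous function $u$ on $\PP^n(\RR)$, define
\[
d(u)=\lim_{k\to\infty}\Big(\sup\ \big|\det(p_j^{\,\beta})_{j,\beta}\big|\prod_{j}e^{-ku(p_j)/(2n+2)}\Big)^{1/(kN_k)}.
\]
Here $\beta$ runs over the exponents of the monomials of degree $k$ in $n+1$ variables, and the supremum is over unit vectors $p_1,\dots,p_{N_k}\in\RR^{n+1}$. Let $P_\RR u$ be the regularized upper envelope of the $\omega$-psh functions that are at most $u$ on $\PP^n(\RR)$. By \cite[Cor. A]{BB} the limit exists, and
\begin{equation}\label{eq:BB}
\hh_{P_\RR u}=-(n+1)\log d(u).
\end{equation}
To put that result in this form, take as reference the unit torus with the metric given by $\max|z_i|$. The monomials are orthonormal for the Haar measure, and the height of this metric is zero.

The main step towards Theorem \ref{thm:Pn} is the following.

\begin{theorem}\label{thm:diameter}
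For every continuous function $u$ on $\PP^n(\RR)$,
\[
(n+1)\log d(u)\geq\log\int e^{-u/2}d\mu-\sum_{i=1}^n\kappa_i .
\]
If equality holds, then $|p|^2e^{u(p)/(n+1)}$ is a quadratic form on $\RR^{n+1}$.
\end{theorem}

\subsection{Measures on the line}
Put $c(y)=(1+y^2)^{-1/2}$. Let $\sigma_i$ be the probability measure on $\RR$ proportional to $c^{i+1}dy$. We introduce coordinates $y\in\RR^n$ on the affine chart by
\[
x_i=\frac{y_i}{c(y_1)\cdots c(y_{i-1})}.
\]
Then $(1+|x|^2)^{-1/2}=\prod_ic(y_i)$, and $\mu=\sigma_1\otimes\dots\otimes\sigma_n$.

For $r\in[0,1]$, let $\lambda_r$ be the law of $\tan\theta$, where $\theta=\arcsin(\sqrt{1-r^2}\sin\Theta)$ and $\Theta$ is a uniform angle. It depends continuously on $r$. For $q\in[0,1)$, put $\rho_q=\int_q^1\lambda_{q/s}\,ds$. For $r<1$, a direct computation gives
\[
\lambda_r=\frac{dy}{\pi(1+y^2)\sqrt{1-r^2(1+y^2)}},\qquad
\rho_q=\frac{\sqrt{1-q^2(1+y^2)}}{\pi(1+y^2)}\,dy,
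\]
on the intervals where the radicands are positive. For $q>0$ the support of $\rho_q$ is $[-a_q,a_q]$, where $a_q=\sqrt{1-q^2}/q$. Finally, define probability measures on $[0,1]$ by $\beta_1=\delta_0$ and $\beta_i=(i-1)q^{i-2}dq$ for $i\geq2$, and set
\[
\Pi_i=\frac{i(i+1)}{2}\int\rho_q\otimes\rho_q\ d\beta_i(q).
\]
Since $\rho_q$ has mass $1-q$, this is a probability measure on $\RR^2$. It has full support.

\begin{lemma}\label{lem:line}
i. We have $\int\lambda_r\,d\beta_i(r)=\sigma_i=i\int\rho_q\,d\beta_i(q)$.

ii. For every bounded continuous function $f$ on $\RR$,
\[
\int\!\!\int_0^1f(sy+(1-s)y')\,ds\,d\Pi_i(y,y')=\int f\,d\sigma_i .
\]

iii. We have $(i+1)\int\log c\ d\sigma_i+\int\log|y-y'|\,d\Pi_i=-\kappa_i$.
\end{lemma}
\begin{proof}
For $i=1$, the three measures in \emph{i} are the Cauchy law. For $i\geq2$, the density of the first one is a constant times
\[
c^2\int_0^c\frac{r^{i-2}\,dr}{\sqrt{1-r^2/c^2}},
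\]
which is proportional to $c^{i+1}$. The second equality follows from the first by substituting $q=rs$ in the definition of $\rho_q$.

For \emph{ii}, we may assume that $f=F'$ is smooth with compact support. For $q>0$, consider the function
\[
\frac{z-q\sqrt{z^2-a_q^2}}{1+z^2},
\]
with the branch of the root that is asymptotic to $z$. It is holomorphic off $[-a_q,a_q]$, because the numerator vanishes at the zeros of the denominator. It tends to $0$ at infinity, and its jump across the cut identifies it with $\int(z-y')^{-1}d\rho_q(y')$. Hence the principal value of this integral at a point $y$ of the cut is $y/(1+y^2)$. It follows that
\[
\frac12\iint\frac{F(y)-F(y')}{y-y'}\,d\rho_q\,d\rho_q=\int\frac{yF(y)}{1+y^2}\,d\rho_q .
\]
Letting $q\to0$ gives the same identity for $q=0$. By \emph{i}, the left side of \emph{ii} is therefore $(i+1)\int yF(y)(1+y^2)^{-1}d\sigma_i$. Integration by parts turns this into $\int F'd\sigma_i$.

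For \emph{iii}, differentiate the density of $\rho_q$ with respect to $q$. This shows that $\rho_q=\int_q^1\nu_p\,dp$, where $\nu_p$ is the arcsine law on $[-a_p,a_p]$. The potential $\int\log|z-y|\,d\nu_p(y)$ equals $\log(a_p/2)$ on this interval, and $\log\frac{1+p}{2p}$ at $z=\sqrt{-1}$. The intervals shrink as $p$ grows, so
\[
\frac12\iint\log|y-y'|\,d\rho_q\,d\rho_q+\int\log c\ d\rho_q=\int_q^1\ell(p)\,dp,
\]
where $\ell(p)=(1-p)\log\frac{a_p}2-\log\frac{1+p}{2p}$. One checks that $\ell(0)=\ell(1)=0$ and $\ell''(p)=1/(p(1-p^2))$. By \emph{i}, the quantity in \emph{iii} equals
\[
i(i+1)\int_0^1\ell(p)p^{i-1}dp=\int_0^1\ell\cdot(p^{i+1}-p)''\,dp=\int_0^1\ell''\cdot(p^{i+1}-p)\,dp=-\kappa_i .\qedhere
\]
\end{proof}

\subsection{Random triangular grids}
A \emph{triangular grid} of degree $k$ is a family $\mathbf{y}=(y^\alpha)$ of points of $\RR^n$, indexed by the $\alpha\in\mathbb{N}^n$ with $|\alpha|\leq k$, such that $y_i^\alpha$ depends only on $(\alpha_1,\dots,\alpha_i)$. We write $y_{<i}=(y_1,\dots,y_{i-1})$. We denote by $y_i^{\alpha,b}$ the $i$-th coordinate attached to $(\alpha_1,\dots,\alpha_{i-1},b)$. Given a function $\Psi(y_{<i},y)$, and a function $\Phi(y_{<i},y,y')$ symmetric in $y$ and $y'$, put
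\[
S_i(\Psi,\Phi)=\sum_\alpha\Big[\Big(k-\sum_{j>i}\alpha_j\Big)\Psi(y^\alpha_{<i},y^\alpha_i)+\sum_{b<\alpha_i}\Phi(y^\alpha_{<i},y_i^\alpha,y_i^{\alpha,b})\Big].
\]
Let $W(\mathbf{y})$ be the value of $\log|\det(p_j^{\,\beta})|$ at the $N_k$ unit vectors corresponding to the grid.

\begin{lemma}\label{lem:det}
We have $W(\mathbf{y})=\sum_{i=1}^nS_i(\log c(y),\log|y-y'|)$.
\end{lemma}
\begin{proof}
The grid is also triangular in the coordinates $x$. Let $x_1^{(0)},\dots,x_1^{(k)}$ be its first coordinates. Replace each monomial $x_1^ax'^{\,\beta'}$ by $\prod_{b<a}(x_1-x_1^{(b)})\,x'^{\,\beta'}$, where $x'=(x_2,\dots,x_n)$. This change of basis has determinant one, and it makes the evaluation matrix block triangular. The $a$-th diagonal block is $\prod_{b<a}(x_1^{(a)}-x_1^{(b)})$ times the matrix of a triangular grid of degree $k-a$ in $\RR^{n-1}$. By induction, the affine Vandermonde determinant has modulus
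\[
\prod_\alpha\prod_i\prod_{b<\alpha_i}|x_i^\alpha-x_i^{\alpha,b}| .
\]
Now $x_i^\alpha-x_i^{\alpha,b}=(y_i^\alpha-y_i^{\alpha,b})/\prod_{j<i}c(y_j^\alpha)$. Passing to unit vectors multiplies the row $\alpha$ by $\prod_ic(y_i^\alpha)^k$. Collecting the powers of $c$ gives the formula.
\end{proof}

For $t\in\RR_{\geq0}^n$ put
\[
r_i(t)=\frac{t_1+\dots+t_{i-1}}{t_1+\dots+t_i},
\]
with the convention $0/0=0$. We choose a grid at random as follows. The coordinates attached to the various strings $(\alpha_1,\dots,\alpha_i)$ are independent, and $y_i^\alpha$ has law $\lambda_{r_i(\alpha)}$. We write $\EE$ for the expectation, and $\sigma_{<i}=\sigma_1\otimes\dots\otimes\sigma_{i-1}$.

\begin{lemma}\label{lem:limit}
Let $f$, $\Psi$ and $\Phi$ be bounded and continuous. As $k\to\infty$,
\begin{align}
\frac1{N_k}\sum_\alpha\EE f(y^\alpha)&\longrightarrow\int f\,d\mu,\label{eq:lim1}\\
\frac{n+1}{kN_k}\,\EE S_i(\Psi,\Phi)&\longrightarrow(i+1)\int\Psi\,d\mu+\int\Phi\ d(\sigma_{<i}\otimes\Pi_i).\label{eq:lim2}
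\end{align}
The second limit also holds for $\Psi=\log c(y)$ and $\Phi=\log|y-y'|$.
\end{lemma}
\begin{proof}
The left sides are Riemann sums in $t=\alpha/k$, for the uniform probability measure $n!\,dt$ on the simplex $\{t\geq0,\ \sum t_j\leq1\}$. Under this measure the ratios $r_1,\dots,r_i$ are independent, with laws $\beta_1,\dots,\beta_i$. They are also independent of $M=1-\sum_{j>i}t_j$, whose mean is $(i+1)/(n+1)$. Together with Lemma \ref{lem:line} \emph{i}, this gives \eqref{eq:lim1} and the term in $\Psi$.

For the term in $\Phi$, fix the $t_j$ with $j\neq i$. Put $A=\sum_{j<i}t_j$ and $q=A/M$. The pair $(b/k,\alpha_i/k)$ ranges over the triangle $0\leq s<t_i\leq M-A$, and
\[
\int_0^{M-A}\lambda_{A/(A+s)}\,ds=M\rho_q .
\]
By the symmetry of $\Phi$, integration over this triangle gives $\frac12M^2\iint\Phi\,d\rho_q\,d\rho_q$. It remains to integrate against $n!\prod_{j\neq i}dt_j$. This is $n$ times the uniform probability measure on the simplex with barycentric coordinates $(t_1,\dots,t_{i-1},M-A,t_{i+1},\dots,t_n)$. Under that measure $r_1,\dots,r_{i-1},q,M$ are independent. The first $i$ of them have laws $\beta_1,\dots,\beta_i$, and $M^2$ has mean $i(i+1)/(n(n+1))$. This proves \eqref{eq:lim2}.

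For the logarithmic kernels, realize $\lambda_r$ and $\lambda_{r'}$ by independent uniform angles $\Theta$ and $\Theta'$. Then $\log|\cos\Theta|\leq\log c(y)\leq0$, and
\[
\log\big|\sqrt{1-r^2}\sin\Theta-\sqrt{1-r'^2}\sin\Theta'\big|\leq\log|y-y'|\leq-\log|\cos\Theta\cos\Theta'| .
\]
These bounds are uniformly integrable as long as $r$ stays away from $1$. So the expectations are continuous in $(r,r')$ for $r<1$. The expectation of $\log c$ is bounded. That of $\log|y-y'|$ lies between $\log(\sqrt{1-r^2}/2)$ and $2\log2$. Since $1-r_i(t)^2\geq t_i$, the expected sum over $b<\alpha_i$, divided by $k$, is bounded uniformly in $\alpha$ and $k$. Dominated convergence therefore justifies the same computation.
\end{proof}

\subsection{Proof of Theorem \ref{thm:diameter}}
Put $g=e^{-u/2}/\int e^{-u/2}d\mu$. Write $g=\prod_ig_i(y_1,\dots,y_i)$, where $g_i\sigma_i$ is the conditional law of $y_i$ given $y_{<i}$ under $g\mu$. Each $g_i$ is continuous and lies between two positive constants.

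Let $T=(T_i(y_1,\dots,y_i))_i$ be the Knothe map from $\mu$ to $g\mu$. Thus $T_i(y_{<i},\cdot)$ is the increasing bijection of $\RR$ that carries $\sigma_i$ to $g_i(T_1,\dots,T_{i-1},\cdot)\sigma_i$. It satisfies
\begin{equation}\label{eq:knothe}
g_i(T(y))\,c(T_i(y))^{i+1}\,\partial_iT_i(y)=c(y_i)^{i+1}.
\end{equation}
The tails of $\sigma_i$ decay like $|y|^{-i}$. Comparing the masses of corresponding tails, we see that $c(T_i)/c(y_i)$ lies between two positive constants. By \eqref{eq:knothe}, so does $\partial_iT_i$. Hence the functions
\[
\Psi_i=\log\frac{c(T_i(y_{<i},y))}{c(y)},\qquad\Phi_i=\log\frac{T_i(y_{<i},y)-T_i(y_{<i},y')}{y-y'}
\]
are bounded and continuous. Jensen's inequality gives
\begin{equation}\label{eq:jensen}
\Phi_i\geq\int_0^1\log\partial_iT_i(y_{<i},sy+(1-s)y')\,ds .
\end{equation}
By Lemma \ref{lem:line} \emph{ii} and \eqref{eq:knothe}, it follows that
\begin{equation}\label{eq:entropy}
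(i+1)\int\Psi_i\,d\mu+\int\Phi_i\ d(\sigma_{<i}\otimes\Pi_i)\geq-\int\log g_i(T)\,d\mu .
\end{equation}

The image $T\mathbf{y}$ of a triangular grid is triangular. By Lemma \ref{lem:det},
\[
W(T\mathbf{y})=W(\mathbf{y})+\sum_iS_i(\Psi_i,\Phi_i).
\]
The logarithm of the supremum defining $d(u)$ is at least its expectation over the random configuration $T\mathbf{y}$. Lemma \ref{lem:limit}, Lemma \ref{lem:line} \emph{iii} and \eqref{eq:entropy} therefore give
\[
(n+1)\log d(u)\geq-\sum_i\kappa_i-\int\Big(\log g+\frac u2\Big)\circ T\ d\mu=-\sum_i\kappa_i+\log\int e^{-u/2}d\mu .
\]

Suppose that equality holds. Since $\sigma_{<n}\otimes\Pi_n$ has full support, \eqref{eq:jensen} is then an equality everywhere for $i=n$. So $T_n$ is affine in $y_n$. By \eqref{eq:knothe}, the function $(g\,c(y_n)^{n+1})^{-2/(n+1)}$ is a quadratic polynomial in $y_n$, for each fixed $y_{<n}$. Put $Q(p)=|p|^2e^{u(p)/(n+1)}$. Taking $y_{<n}=0$, we find that $Q(e_0+xe_n)$ is a quadratic polynomial in $x$. By homogeneity and continuity, $Q$ is a quadratic form on the plane spanned by $e_0$ and $e_n$.

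Both sides of the inequality are invariant under rotations, so the same is true on every plane. Hence $Q$ satisfies the parallelogram law. Being continuous, it is a quadratic form.\qed

\subsection{The extremal metrics}
Let $u_{\Lie}=(2n+2)\log(|z|_{\Lie}/|z|)$ be the potential of the metric induced by the Lie norm.

\begin{lemma}\label{lem:Lie}
We have $P_\RR0=u_{\Lie}$ and $\hh_{u_{\Lie}}=\sum_{i=1}^n\kappa_i$.
\end{lemma}
\begin{proof}
The function $u_{\Lie}$ is $\omega$-psh because it comes from a norm, and it vanishes on $\PP^n(\RR)$. Every complex point lies on the complexification of a real line. In orthonormal coordinates on such a line, the Lie norm is $\max|z_0\pm\sqrt{-1}z_1|$, so the metric is flat off the real circle. The maximum principle on the two complementary discs gives $P_\RR0=u_{\Lie}$.

By \eqref{eq:BB} and Theorem \ref{thm:diameter}, it remains to prove that $(n+1)\log d(0)\leq-\sum\kappa_i$. Let $G_k$ be the Gram determinant of the monomials of degree $k$, for the invariant probability measure on the real unit sphere. The squares of an orthonormal basis add up to the constant $N_k$ on the sphere. So Hadamard's inequality gives $|\det(p_j^{\,\beta})|^2\leq N_k^{N_k}G_k$.

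We compare with the Bombieri inner product, for which the monomials are orthogonal with squared norms $\beta!/k!$. By Stirling's formula,
\[
\frac{n+1}{kN_k}\sum_\beta\log\frac{\beta!}{k!}\longrightarrow-(n+1)\sum_{j=2}^{n+1}\frac1j=-\sum_{i=1}^n\int_0^1\frac{1-p^i}{1-p}\,dp .
\]
Let $\mathcal{H}_l$ be the space of harmonic polynomials of degree $l$. The spaces $(\sum z_i^2)^j\mathcal{H}_{k-2j}$ are orthogonal for both inner products. On each of them, the ratio of the spherical inner product to Bombieri's is given by the classical formula
\[
\frac{k!\,\Gamma(\frac{n+1}2)}{2^k\,j!\,\Gamma(\frac{n+1}2+k-j)}=e^{-k\eta(p)+O(\log k)},
\]
where $p=1-2j/k$ and $\eta(p)=\frac{1+p}2\log(1+p)+\frac{1-p}2\log(1-p)$. Counted with multiplicity, $p$ has limiting distribution $np^{n-1}dp$. We have $\eta(0)=\eta'(0)=0$ and $\eta''=1/(1-p^2)$. Two integrations by parts give
\[
n(n+1)\int_0^1p^{n-1}\eta\,dp=\int_0^1\frac{p^{n+1}-(n+1)p+n}{1-p^2}\,dp=\sum_{i=1}^n\int_0^1\frac{1-p^i}{1+p}\,dp .
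\]
Adding the two contributions, we get $\frac{n+1}{kN_k}\log G_k\to-2\sum\kappa_i$. This proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Pn}]
It suffices to prove the inequality for continuous $u$. Then $u\leq P_\RR u$. By \eqref{eq:BB} and Theorem \ref{thm:diameter},
\begin{equation}\label{eq:chain}
\hh_u\leq\hh_{P_\RR u}=-(n+1)\log d(u)\leq\sum_i\kappa_i-\log\int e^{-u/2}d\mu .
\end{equation}
Since $\mu_u(\PP^n(\RR))=\mu_0(\PP^n(\RR))\int e^{-u/2}d\mu$, this is the stated inequality.

By Lemma \ref{lem:Lie}, equality holds for $u_{\Lie}$. The functional $\pR$ is invariant under rescaling. It is also invariant under $\mathrm{PGL}_{n+1}(\RR)$, by the argument in the proof of Lemma \ref{lem:gauge}. So equality holds for all the norms $|Az|_{\Lie}$.

Conversely, let $u$ be a maximizer. It is continuous by Proposition \ref{prop:EL}, so both inequalities in \eqref{eq:chain} are equalities. The first gives $u=P_\RR u$, by Proposition \ref{prop:basic} \emph{i}. By Theorem \ref{thm:diameter}, the second shows that on the real points the metric is induced by a norm $|Ap|$, with $A\in\mathrm{GL}_{n+1}(\RR)$. After a linear change of coordinates, Lemma \ref{lem:Lie} identifies its envelope with the metric induced by $|Az|_{\Lie}$.
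\end{proof}

\end{document}
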